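\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\m}{\mathfrak m}
\newcommand{\Kan}{\operatorname{Kan}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}

\title{Representations and Coordinatization of Jordan Superalgebras of Brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Kan(B)$ be the Kantor double of a Jordan bracket over a field of characteristic $\ne2$. We prove that all unital bimodules over $\Kan(B)$ are Kantor doubles if and only if the bracket has rank at least $2$ at every maximal ideal of $B$. The same condition is necessary and sufficient for every Jordan superalgebra containing $\Kan(B)$ with the same unit to be a Kantor double. It holds for all exceptional simple Kantor doubles. For the superalgebra $\Kan(n)$, $n\ge2$, whose irreducible bimodules were classified by Folleco Solarte and Shestakov, we obtain a coordinatization theorem and a description of all bimodules over any such field.
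\end{abstract}

\section{Introduction}

Throughout the paper $F$ is a field of characteristic $\ne2$, and no restriction is put on dimensions. A superalgebra $J=J_0\oplus J_1$ is a {\em Jordan superalgebra} if its Grassmann envelope satisfies the identities
\[
xy=yx,\qquad (x^2y)x=x^2(yx).
\]
An associative superalgebra $R$ gives a Jordan superalgebra $R^+$ with the product $x\circ y=\frac12(xy+(-1)^{|x||y|}yx)$. Subsuperalgebras of such $R^+$ are called {\em special}, and all other Jordan superalgebras {\em exceptional}.

By a {\em bimodule} over $J$ we mean a graded bimodule $V$ whose split null extension $J\oplus V$ is Jordan. We write $L_x$ for the left action of $x\in J$. If $J$ is unital, then $V$ is a direct sum of three subbimodules on which $1$ acts as $0$, $1$ and $\frac12$ (see \cite{Jac}). The action on the first is zero, the second is called {\em unital}, and the third {\em one-sided}. One-sided bimodules $V$ correspond to unital homomorphisms $x\mapsto 2L_x$ of $J$ into $(\End V)^+$. An irreducible bimodule is assumed to have nonzero action.

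\smallskip
Let $B$ be a unital associative supercommutative superalgebra with an even super-skew-symmetric bracket $\{,\}$. Its {\em Kantor double} \cite{Kan,KM} is the superalgebra $\Kan(B)=B\oplus\overline B$, where $|\bar a|=|a|+1$ and
\[
a\cdot b=ab,\quad a\cdot\bar b=\overline{ab},\quad \bar a\cdot b=(-1)^{|b|}\overline{ab},\quad \bar a\cdot\bar b=(-1)^{|b|}\{a,b\}.
\]
The bracket is called {\em Jordan} if $\Kan(B)$ is a Jordan superalgebra. Put $a'=\{1,a\}$.

\smallskip\noindent
{\bf Theorem (King and McCrimmon \cite{KM}).} {\em The bracket is Jordan if and only if
\begin{gather}
\{a,bc\}=\{a,b\}c+b\{a,c\}+a'bc,\label{KM1}\\
\cyc\bigl(\{a,\{b,c\}\}+a'\{b,c\}\bigr)=0,\label{KM2}\\
\{\{x,x\},x\}=\{x,x\}x'\quad\text{for }x\in B_1.\label{KM3}
\end{gather}
Here the first two identities are written for even $a,b,c$; in general one inserts the usual signs.}

\smallskip
Poisson brackets are the Jordan brackets with $a'=0$ for all $a$. In general, Jordan brackets correspond bijectively to contact brackets \cite{CK}. The basic example is the Grassmann superalgebra $G_n$ on odd generators $e_1,\dots,e_n$, with the Poisson bracket determined by $\{e_i,e_j\}=-\delta_{ij}$. For $n\ge2$ its double $\Kan(n)=\Kan(G_n)$ is simple and exceptional. In prime characteristic, doubles of brackets on truncated polynomial superalgebras give many more finite-dimensional simple Jordan superalgebras \cite{MZ1}.

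A {\em bracket module} over $B$ is a unital $B$-supermodule $C$ with a bracket $B\times C\to C$ such that the split null extension $B\oplus C$ has a Jordan bracket. The ideal $\Kan(C)=C\oplus\overline C$ of $\Kan(B\oplus C)$ is then a unital bimodule over $\Kan(B)$, which we call the {\em Kantor double} of $C$.

\smallskip
Irreducible bimodules over $\Kan(n)$ were studied in characteristic zero by Shtern \cite{Sht} and by Mart\'\i nez and Zelmanov \cite{MZ3}. Folleco Solarte and Shestakov \cite{FS} classified them for all $n\ge2$ over an algebraically closed field of characteristic $\ne2$: up to parity, they form a family $V(\alpha)$, $\alpha\in F$. Kashuba and Serganova \cite{KS} then described the category of finite-dimensional bimodules over an algebraically closed field of characteristic zero.

For an arbitrary Poisson superalgebra $B$, Shestakov and Zelmanov conjectured that every irreducible bimodule over $\Kan(B)$ is the double of a Poisson module. The conjecture is recorded in the recent paper of Shestakov and Umirbaev \cite{SU}, who show that it fails for $G_n$. Using the classification of \cite{FS}, they prove that it becomes true for $G_n$ if all bracket modules are allowed. They also prove that a Poisson superalgebra containing $G_n$ with the same unit has $G_n$ as a tensor factor. This is a Poisson analogue of the coordinatization theorems known for the Albert algebra \cite{Jac} and for the Kac superalgebra \cite{MZ2}.

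\smallskip
In this paper we find the exact range of validity of the amended conjecture, and we extend it to all Jordan brackets, all bimodules and all oversuperalgebras. Put
\[
\la a,b\ra=\{a,b\}-ab'+a'b .
\]
A maximal ideal $\m$ of $B$ contains $B_1$, and $B/\m$ is a field. The {\em rank of $B$ at $\m$} is the rank of the matrix $(\la a,b\ra\bmod\m)_{a,b\in B}$. We say that $B$ {\em has rank at least $2$} if this is so at every $\m$. For example, $G_n$ has rank $n$, and a purely even Poisson algebra has rank at least $2$ exactly when $\{B,B\}$ generates the unit ideal.

Our main result, Theorem \ref{main}, says that each of the following properties is equivalent to $B$ having rank at least $2$:
\begin{itemize}
\item every unital bimodule over $\Kan(B)$ is a Kantor double;
\item every irreducible bimodule over $\Kan(B)$ is a Kantor double;
\item every Jordan superalgebra containing $\Kan(B)$ with the same unit is the Kantor double of an extension of $B$;
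\item $\Kan(B)$ has no nonzero special homomorphic image.
\end{itemize}
In particular, the first three properties hold for every exceptional simple Kantor double. We deduce that the Jordan superalgebras containing $\Kan(n)$, $n\geq2$, with the same unit are precisely the doubles $\Kan(G_n\otimes A)$. The unital bimodules over $\Kan(n)$ turn out to be the supermodules over $M_{2^n|2^n}(F[t])$. We also classify the irreducible bimodules over the doubles of the standard truncated Hamiltonian brackets in prime characteristic.

The proofs do not use the earlier classifications. From the operator identities we construct an odd operator $\Delta$ that removes the bar, and its kernel is the required bracket module. The coordinatization theorem then follows by applying the theorem on bimodules to split null extensions of $\Kan(B)$. For this step it is essential to treat all Jordan brackets at once.

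\section{Some Properties}

We use the following {\em sign convention}. If $\Gamma$ is the Grassmann algebra on countably many generators, then $\Gamma\otimes\Kan(B)=\Kan(\Gamma\otimes B)$. Hence a multilinear computation with homogeneous elements of $B$ may be carried out with even elements of $\Gamma\otimes B$. Accordingly, we write such formulas as if all elements of $B$ and of $B$-modules were even. The bar remains odd, and $[\,,]$ always denotes the supercommutator. When an argument depends on the parities, they are stated explicitly.

We will often use the fact that a multilinear expression which is symmetric in $a,b$ and skew-symmetric in $b,c$ is zero.

\smallskip
In every bimodule over a Jordan superalgebra the following standard identities hold (see \cite{Jac} for the ungraded case):
\begin{gather}
[L_{xy},L_z]=[L_x,L_{yz}]+(-1)^{|x||y|}[L_y,L_{xz}],\label{J1}\\
[[L_x,L_y],L_z]=L_{x(yz)}-(-1)^{|x||y|}L_{y(xz)},\label{J2}\\
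\begin{split}
&L_xL_yL_z+(-1)^{|x||y|+|x||z|+|y||z|}L_zL_yL_x+(-1)^{|y||z|}L_{(xz)y}\\
&\qquad=L_xL_{yz}+(-1)^{|x||y|}L_yL_{xz}+(-1)^{|z|(|x|+|y|)}L_zL_{xy}.
\end{split}\label{J3}
\end{gather}

\begin{lem}\label{bracket}
A bracket on $B$ is Jordan if and only if $a\mapsto a'$ is a derivation, $\la\,,\ra$ is a derivation in each argument, and
\begin{gather}
\la a,b\ra'-\la a',b\ra-\la a,b'\ra=0,\label{B1}\\
\Jac(a,b,c):=\cyc\bigl(\la a,\la b,c\ra\ra+2a'\la b,c\ra\bigr)=0,\label{B2}\\
\la x,\la x,x\ra\ra+2x'\la x,x\ra=0\quad\text{for }x\in B_1.\label{B3}
\end{gather}
\end{lem}

\begin{proof}
Identity (\ref{KM1}) says that $b\mapsto\la a,b\ra+ab'$ is a derivation for every $a$, which is equivalent to the first two conditions. The left side of (\ref{KM2}) then equals
\[
\Jac(a,b,c)+\cyc a\bigl(\la b,c\ra'-\la b',c\ra-\la b,c'\ra\bigr).
\]
Taking $a=1$, we see that (\ref{KM2}) is equivalent to (\ref{B1}) together with (\ref{B2}). Finally, for odd $x$ put $u=\{x,x\}=\la x,x\ra+2xx'$. By (\ref{B1}),
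\[
\{u,x\}-ux'=\la u,x\ra-u'x=-\la x,\la x,x\ra\ra-2x'\la x,x\ra.\qedhere
\]
\end{proof}

Under the two derivation conditions, the left sides of (\ref{B1}) and (\ref{B2}) are derivations in each argument, so these identities may be checked on generators. Given (\ref{B2}), the left side of (\ref{B3}) is additive in $x$.

\smallskip
From now on the bracket on $B$ is Jordan. Let $\Omega$ be the module of K\"ahler differentials of $B$, with $|da|=|a|$. As a vector space it is spanned by the bilinear symbols $c\,da$, subject to $c\,d(ab)=ca\,db+cb\,da$. The form $\la\,,\ra$ extends to a $B$-bilinear form on $\Omega$, and we write $\la a,\alpha\ra$ for $\la da,\alpha\ra$. The formula
\[
\dv(c\,da)=\la c,a\ra+ca'
\]
defines an $F$-linear map $\dv:\Omega\to B$ satisfying
\begin{equation}\label{div}
\dv(a\alpha)=a\dv\alpha+\la a,\alpha\ra .
\end{equation}
Consider the following elements of $\Omega$:
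\begin{align*}
\rho(a,b)&=d\{a,b\}-a\,db'+b\,da'=d\la a,b\ra+b'\,da-a'\,db,\\
\sigma(a;b,c)&=\la a,b\ra\,dc+\la a,c\ra\,db .
\end{align*}
The element $\rho(a,b)$ is skew-symmetric, $\rho(a,1)=0$, and $\dv\rho(a,b)=0$ by (\ref{B1}). The element $\sigma(a;b,c)$ is symmetric in $b,c$ and is a derivation in each argument. Expanding the definitions gives
\begin{gather}
\rho(a,bc)=b\rho(a,c)+c\rho(a,b)+\sigma(a;b,c),\label{rho1}\\
\cyc c\,\rho(a,b)=\cyc c\,d\{a,b\}.\label{rho2}
\end{gather}

Suppose that $B$ has rank at least $2$. Then $\la B,B\ra$ generates the unit ideal, and by (\ref{div}) so does $\dv\Omega$. Modulo a maximal ideal $\m$, the form $\la\,,\ra$ is the orthogonal sum of a skew-symmetric form on the even part and a symmetric form on the odd part. A nonzero skew-symmetric form has rank at least $2$, so one of the two summands has rank at least $2$. Therefore the localization $\Omega_\m$ at $B_0\setminus\m$ contains homogeneous elements $\xi_1,\xi_2,\eta_1,\eta_2$, {\em all of the same parity}, with
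\begin{equation}\label{frame}
\la\xi_i,\eta_j\ra=\delta_{ij}.
\end{equation}

\begin{lem}\label{generate}
If $B$ has rank at least $2$, then the $B$-module $\Omega$ is generated by the elements $\sigma(a;b,c)$, and also by the elements $\rho(a,b)$.
\end{lem}

\begin{proof}
By (\ref{rho1}) it suffices to prove the first claim, and we may localize at $\m$. Modulo the submodule generated by the $\sigma(a;b,c)$, we have $\la\alpha,\beta\ra\gamma\equiv\pm\la\alpha,\gamma\ra\beta$ for all homogeneous $\alpha,\beta,\gamma\in\Omega_\m$. Hence $\gamma\equiv\pm\la\xi_i,\gamma\ra\eta_i$ for $i=1,2$. Taking $i=1$ and $\gamma=\eta_2$ gives $\eta_2\equiv0$. Then $i=2$ gives $\gamma\equiv0$ for all $\gamma$.
\end{proof}

\begin{lem}\label{proportional}
Let $B$ have rank at least $2$, and let $W$ be a $B$-supermodule. Let $P:B\times B\to W$ be a derivation in each argument such that
\begin{equation}\label{H}
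\la a,b\ra P(c,f)+\la a,f\ra P(c,b)=\la c,b\ra P(a,f)+\la c,f\ra P(a,b).
\end{equation}
Choose homogeneous elements with $\sum_if_i\la a_i,b_i\ra=1$, all summands being even, and put $\Delta=\sum_if_iP(a_i,b_i)$. Then $P(a,b)=\la a,b\ra\Delta$ for all $a,b\in B$.
\end{lem}

\begin{proof}
Extend $P$ to a $B$-bilinear map on $\Omega$; identity (\ref{H}) extends with it. It suffices to show that, after localization at any $\m$, we have $P=\la\,,\ra w$ for some $w\in W_\m$, since then necessarily $w=\Delta$.

Put $p_{ij}=P(\xi_i,\eta_j)$. Let $s=1$ if the elements in (\ref{frame}) are even, and $s=-1$ if they are odd. For the arguments $\xi_i,\eta_j,\xi_k,\eta_l$, identity (\ref{H}) with its signs reads
\[
\delta_{ij}p_{kl}+s\,\delta_{il}p_{kj}=s\,\delta_{kj}p_{il}+\delta_{kl}p_{ij}.
\]
This gives $p_{11}=p_{22}$ and, for $i\ne j$, both $(1+s)p_{ij}=0$ and $(1-s)p_{ij}=0$. Thus $p_{ij}=\delta_{ij}p_{11}$. The map $\la\,,\ra p_{11}$ also satisfies (\ref{H}). Subtracting it, we may assume that all $p_{ij}=0$, and we must show that $P=0$.

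For $i\ne j$, the arguments $\xi_i,\eta_i,\gamma,\eta_j$ give $P(\gamma,\eta_j)=0$. The arguments $\xi_i,\eta_i,\gamma,\beta$ now give
\[
P(\gamma,\beta)=\pm\la\gamma,\eta_i\ra P(\xi_i,\beta).
\]
With $i=1$ and $\gamma=\xi_2$ we get $P(\xi_2,\beta)=0$. Then $i=2$ gives $P=0$.
\end{proof}

\section{A Special Operator on $V$}

In this section and the next, $B$ has rank at least $2$ and $V$ is a unital bimodule over $\Kan(B)$. For $a\in B$ we write $M_a=L_{\bar a}$, and $M=M_1$.

By (\ref{J1}), the formulas
\[
\omega(c\,da)=[L_a,L_c],\qquad T(c\,da)=[M_c,L_a]
\]
define $F$-linear maps $\Omega\to\End V$. (With signs, $T(c\,da)=(-1)^{|a|}[M_c,L_a]$.) The relations for $\omega$ and $T$ that we derive from (\ref{J1}) are operator forms of the cyclic cocycle conditions in \cite[Section 4]{MZZ}.

\begin{lem}\label{commute}
The operators $L_a$, $a\in B$, and $T(\alpha)$, $\alpha\in\Omega$, generate a supercommutative superalgebra. Moreover,
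\begin{gather}
[M_b,T(\alpha)]=L_{b\dv\alpha},\label{MT}\\
T(\rho(a,b))=0,\qquad \cyc T(c\,\rho(a,b))=0.\label{Trho}
\end{gather}
\end{lem}

\begin{proof}
Identity (\ref{J1}) for $\bar a,\bar b,c$ and its case $a=1$ give
\[
[L_{\{a,b\}},L_c]=[M_a,M_{bc}]-[M_b,M_{ac}],\qquad [L_{b'},L_c]=[M,M_{bc}]-[M_b,M_c].
\]
Using the second relation twice in the first, we obtain
\[
[L_{\{a,b\}},L_c]=[L_{b'},L_{ac}]-[L_{a'},L_{bc}],
\]
that is, $\omega(c\,\rho(a,b))=0$. By Lemma \ref{generate}, $\omega=0$, so the $L_a$ supercommute.

In $\Kan(B)$ we have
\[
\bar c(ab)-a(\bar cb)=0,\qquad \bar c(a\bar b)-a(\bar c\,\bar b)=b\dv(c\,da).
\]
Therefore (\ref{J2}) gives $[T(\alpha),L_b]=0$ and (\ref{MT}). It follows that
\[
[T(\alpha),T(c\,da)]=[[T(\alpha),M_c],L_a]=[L_{c\dv\alpha},L_a]=0 .
\]

Finally, (\ref{J1}) for $\bar a,\bar b,\bar c$ says that $\cyc T(c\,d\{a,b\})=0$. By (\ref{rho2}) this is the second relation in (\ref{Trho}), and $c=1$ gives the first.
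\end{proof}

Put
\[
N(a,b)=L_{ab}-L_aL_b,\qquad P(a,\alpha)=T(a\alpha)-L_aT(\alpha).
\]

\begin{lem}\label{NT}
For all $a,b,c,f\in B$ and $\alpha\in\Omega$,
\begin{gather}
P(ab,\alpha)=L_aP(b,\alpha)+L_bP(a,\alpha),\label{P1}\\
P(a,b\alpha)=L_bP(a,\alpha)+N(a,b)T(\alpha),\label{P2}\\
P(c,\sigma(a;b,f))=P(a,\sigma(c;b,f)),\label{P3}\\
N(a,b)T(\alpha)=0.\label{P4}
\end{gather}
\end{lem}

\begin{proof}
Identity (\ref{J3}) for $a,\bar c,b$ reads
\[
L_aM_cL_b+L_bM_cL_a+M_{abc}=L_aM_{bc}+M_cL_{ab}+L_bM_{ac}.
\]
Take the commutator with $L_f$ and put $\alpha=c\,df$. By Lemma \ref{commute},
\[
T(ab\alpha)=L_aT(b\alpha)+L_bT(a\alpha)+(L_{ab}-2L_aL_b)T(\alpha).
\]
Both (\ref{P1}) and (\ref{P2}) are rearrangements of this equality.

By (\ref{Trho}), the sum
\[
\Sigma(a,b,c)=P(c,\rho(a,b))+P(a,\rho(b,c))+P(b,\rho(c,a))
\]
is zero. Since $T(\rho(a,b))=0$, formula (\ref{P2}) gives $P(c,f\rho(a,b))=L_fP(c,\rho(a,b))$. Hence, by (\ref{rho1}) and (\ref{P1}),
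\begin{align*}
0&=\Sigma(a,bf,c)-L_b\Sigma(a,f,c)-L_f\Sigma(a,b,c)\\
&=P(c,\sigma(a;b,f))-P(a,\sigma(c;b,f)).
\end{align*}
This proves (\ref{P3}).

Fix $b,f$ and write $\sigma_a=\sigma(a;b,f)$. Replacing $a$ by $ag$ in (\ref{P3}), we get $P(c,a\sigma_g+g\sigma_a)=P(ag,\sigma_c)$. Expand the left side by (\ref{P2}) and the right side by (\ref{P1}), and cancel terms by (\ref{P3}). What remains is
\[
N(c,a)T(\sigma_g)+N(c,g)T(\sigma_a)=0 .
\]
Thus $N(c,a)T(\sigma_g)$ is skew-symmetric in $a,g$ and symmetric in $c,a$, so it is zero.

Now apply this to $\sigma(g;bh,f)=b\,\sigma(g;h,f)+h\,\sigma(g;b,f)$. It shows that $N(c,a)T(h\,\sigma(g;b,f))$ is skew-symmetric in $h,b$. It is also symmetric in $b,f$, so it is zero. Lemma \ref{generate} now gives (\ref{P4}).
\end{proof}

\begin{prop}\label{Delta}
We have $L_{ab}=L_aL_b$ for all $a,b\in B$. If $\sum_if_i\la a_i,b_i\ra=1$ as in Lemma \ref{proportional}, then the odd operator
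\begin{equation}\label{defDelta}
\Delta=\sum_iL_{f_i}P(a_i,db_i)
\end{equation}
satisfies
\begin{equation}\label{relDelta}
\Delta^2=0,\qquad[L_a,\Delta]=0,\qquad[M_a,\Delta]=L_a,\qquad T(\alpha)=L_{\dv\alpha}\Delta.
\end{equation}
\end{prop}

\begin{proof}
Let $W$ be the span of all products $L_{c_1}\cdots L_{c_k}T(\alpha)$. By Lemma \ref{commute} and (\ref{P4}), the operators $N(a,b)$ annihilate $W$. So $W$ is a $B$-supermodule, with $a$ acting as $L_a$. By (\ref{P1}), (\ref{P2}) and (\ref{P4}), the map $P(a,\alpha)$ is a derivation in $a$ and is $B$-linear in $\alpha$. By (\ref{P3}), the map $(a,b)\mapsto P(a,db)$ satisfies (\ref{H}). Lemma \ref{proportional}, applied to $W$ with the parity reversed, gives
\begin{equation}\label{PDelta}
P(a,\alpha)=L_{\la a,\alpha\ra}\Delta .
\end{equation}
Since $\Delta$ is an odd element of the supercommutative superalgebra of Lemma \ref{commute}, we have $\Delta^2=0$ and $[L_a,\Delta]=0$.

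By (\ref{PDelta}) and the skew-symmetry of $\la\,,\ra$,
\[
[M_f,N(a,b)]=P(a,f\,db)+P(b,f\,da)=0 .
\]
Taking the supercommutator of $M_f$ with (\ref{P4}), we therefore get $N(a,b)L_{f\dv\alpha}=0$. The elements $f\dv\alpha$ span $B$, and $L_1=1$. Hence $N(a,b)=0$.

The map $\alpha\mapsto T(\alpha)-L_{\dv\alpha}\Delta$ is $B$-linear by (\ref{div}) and (\ref{PDelta}). It vanishes on all $\rho(a,b)$, so it is zero by Lemma \ref{generate}.

Finally, let $g=\dv\alpha$. We have $[M_a,L_g]\Delta=T(a\,dg)\Delta=0$, so (\ref{MT}) gives
\[
L_gL_a=[M_a,L_g\Delta]=L_g[M_a,\Delta].
\]
The elements $g$ generate the unit ideal, whence $[M_a,\Delta]=L_a$.
\end{proof}

\section{Action of $\Kan(B)$ on $V$}

Put $C=\ker\Delta$. From $M\Delta+\Delta M=1$ and $\Delta^2=0$ it follows that
\[
V=C\oplus MC,\qquad \Delta Mx=x\quad\text{for }x\in C .
\]
The subspace $C$ is stable under all $L_a$ and is annihilated by all $T(\alpha)$. In particular, $ML_ax=L_aMx$ for $x\in C$.

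\begin{lem}\label{tau}
For $a\in B$ and $x\in C$ we have $M_ax=L_aMx$.
\end{lem}

\begin{proof}
Put $\tau_a=M_a-L_aM$ and $U=M_{ac}-L_cM_a$. By Proposition \ref{Delta} these operators supercommute with $\Delta$, so they preserve $C$. Moreover,
\[
[\tau_a,L_f]=L_{\la a,f\ra}\Delta,\qquad [U,L_f]=L_{a\la c,f\ra}\Delta .
\]
Since $L_{\{a,1\}c}=L_cL_{\{a,1\}}$, identity (\ref{J3}) for $\bar a,c,\bar1$ reduces to
\begin{equation}\label{MU}
M_a\tau_c=MU .
\end{equation}
Applying (\ref{MU}) to $x\in C$ and then applying $\Delta$, we get $Ux=L_a\tau_cx$.

The commutator of (\ref{MU}) with $L_f$ is
\[
M_aL_{\la c,f\ra}\Delta+L_{\la a,f\ra+af'}\Delta\tau_c=ML_{a\la c,f\ra}\Delta+L_{f'}\Delta U .
\]
Apply it to $Mx$. We have $\Delta Mx=x$, $\Delta\tau_cMx=-\tau_cx$ and $\Delta UMx=-L_a\tau_cx$, so the terms containing $f'$ cancel. On $C$ the operator $\tau_a$ commutes with every $L_g$, and we obtain
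\[
L_{\la c,f\ra}\tau_ax=L_{\la a,f\ra}\tau_cx .
\]
The left side is thus symmetric in $a,c$ and skew-symmetric in $c,f$, so it is zero. Since $\la B,B\ra$ generates the unit ideal, $\tau_ax=0$.
\end{proof}

\begin{thm}\label{modules}
Let $B$ have rank at least $2$. Then every unital bimodule $V$ over $\Kan(B)$ is the Kantor double of the bracket module $C=\ker\Delta$. The functor $C\mapsto\Kan(C)$ is an equivalence between the category of bracket modules over $B$ and the category of unital bimodules over $\Kan(B)$.
\end{thm}

\begin{proof}
By Proposition \ref{Delta}, $C$ is a unital $B$-supermodule. For $x\in C$ put $\bar x=x\cdot\bar1$, so that $V=C\oplus\overline C$. We have shown that $a\cdot\bar x=\overline{ax}$ and $\bar a\cdot x=(-1)^{|x|}\overline{ax}$. Furthermore, by Lemma \ref{tau},
\[
\Delta M_aMx=L_aMx-M_a\Delta Mx=L_aMx-M_ax=0 .
\]
So $\bar a\cdot\bar x\in C$, and we may define $\{a,x\}=(-1)^{|x|}\bar a\cdot\bar x$. Then $\Kan(B)\oplus V=\Kan(B\oplus C)$. This superalgebra is Jordan, so $C$ is a bracket module.

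Conversely, on any double $\Kan(C)$ the operators $T(\alpha)$ annihilate $C$, and hence $\ker\Delta=C$. A homomorphism of bimodules commutes with $\Delta$ and $M$. It is therefore the double of its restriction to $C$, which is a homomorphism of bracket modules.
\end{proof}

\section{Superalgebras containing $\Kan(B)$}

\begin{thm}\label{coord}
Let $B$ have rank at least $2$, and let $\varphi:\Kan(B)\to J$ be a unital homomorphism of Jordan superalgebras. Let $C$ be the kernel of $\Delta$ on the bimodule $J$. Then $C$ is an associative subsuperalgebra of $J$ with a Jordan bracket, $J=\Kan(C)$, and $\varphi$ is induced by a bracket-preserving homomorphism $B\to C$.
\end{thm}

\begin{proof}
Let $\varepsilon_1,\varepsilon_2$ be commuting even variables with $\varepsilon_i^2=0$. By Theorem \ref{modules}, $J=C\oplus\overline C$, where $\bar x=x\,\varphi(\bar1)$, and the split null extension
\[
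K_1=\Kan(B)\oplus\varepsilon_1J
\]
is the double of $B_1^\ast=B\oplus\varepsilon_1C$. Every maximal ideal of $B_1^\ast$ has the form $\m\oplus\varepsilon_1C$, so $B_1^\ast$ has rank at least $2$.

The homomorphism $y+\varepsilon_1z\mapsto\varphi(y)+\varepsilon_1z$ makes $J[\varepsilon_1]$ a unital bimodule over $K_1$. In (\ref{defDelta}) we may use the same elements $f_i,a_i,b_i$ for $B_1^\ast$ as for $B$, so the kernel of $\Delta$ on this bimodule is $C[\varepsilon_1]$. By Theorem \ref{modules} again,
\[
K_2=K_1\oplus\varepsilon_2J[\varepsilon_1]=\Kan(B_2^\ast),\qquad B_2^\ast=B_1^\ast\oplus\varepsilon_2C[\varepsilon_1].
\]
For $x,y\in C$, multiply $\varepsilon_1x$ and $\varepsilon_1\bar x$ by $\varepsilon_2y$ and $\varepsilon_2\bar y$ in $K_2$. This shows that in $J$
\[
xy\in C,\qquad x\bar y=\overline{xy},\qquad \bar xy=(-1)^{|y|}\overline{xy},\qquad \bar x\,\bar y\in C .
\]

Next, $B_2^\ast$ has rank at least $2$, and $J[\varepsilon_1,\varepsilon_2]$ is a unital bimodule over $K_2$. Proposition \ref{Delta} gives $L_{\varepsilon_1x}L_{\varepsilon_2y}=L_{\varepsilon_1\varepsilon_2xy}$ on this bimodule. Hence $x(yz)=(xy)z$ for all $x,y\in C$ and $z\in J$, and $C$ is associative.

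Thus $J=\Kan(C)$ for the bracket $\{x,y\}=(-1)^{|y|}\bar x\,\bar y$, which is Jordan because $J$ is. Finally, $\Delta$ annihilates $B\subset\Kan(B)$, so $\varphi(B)\subseteq C$ and $\varphi(\bar a)=\overline{\varphi(a)}$.
\end{proof}

\begin{Cor}\label{nospecial}
If $B$ has rank at least $2$, then $\Kan(B)$ has no nonzero special homomorphic images and no nonzero one-sided bimodules. Any Jordan superalgebra containing $\Kan(B)$ is a direct sum of two ideals, one of which is a double $\Kan(C)$ with $B\subseteq C$.
\end{Cor}

\begin{proof}
A nonzero special image or one-sided bimodule gives a unital homomorphism $\Kan(B)\to R^+$ with $R\ne0$. Compose it with the diagonal embedding into $J=M_2(R)^+$. In $J$ we have $[L_x,L_y]=\frac14\ad[x,y]$, so the matrix units $E_{ij}$ are annihilated by all $T(\alpha)$, and hence by $\Delta$. By Theorem \ref{coord} they lie in an associative subsuperalgebra of $J$. This is impossible, since
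\[
(E_{11}\circ E_{11})\circ E_{12}=\tfrac12E_{12}\ne\tfrac14E_{12}=E_{11}\circ(E_{11}\circ E_{12}).
\]

For the last claim, take the Peirce decomposition with respect to the unit of $\Kan(B)$. The $\frac12$-component is a one-sided bimodule, so it is zero. The other two components are then ideals, and Theorem \ref{coord} applies to the $1$-component.
\end{proof}

\section{$\Kan(n)$ and Hamiltonian Brackets}

If $z'=0$, then $H_z=\{z,\cdot\}$ is a derivation of the associative product, and $H_zx=\la z,x\ra+zx'$. By (\ref{B1}) it commutes with $x\mapsto x'$. A direct expansion, which uses (\ref{B1}) but not (\ref{B2}), gives
\begin{align}
\Jac(z,w,x)&=[H_z,H_w]x&&\text{if }z'=w'=0,\ \la z,w\ra\in F,\label{Jac1}\\
\Jac(z,b,c)&=H_z\la b,c\ra&&\text{if }z'=0,\ H_zb=H_zc=0.\label{Jac2}
\end{align}

The bracket in the next proposition was constructed in characteristic zero in \cite[Lemma 7]{MZZ}; for a special case see \cite{FS}. The Poisson case of the second assertion is the coordinatization theorem of \cite{SU}.

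\begin{prop}\label{tensor}
Let $A$ be a superalgebra with a Jordan bracket. Then $G_n\otimes A$ has the Jordan bracket
\begin{equation}\label{tensorbr}
\{f\otimes a,g\otimes b\}=(-1)^{|a||g|}\Bigl(\{f,g\}\otimes ab+fg\otimes\bigl(\{a,b\}-k\,ab'+l\,a'b\bigr)\Bigr),
\end{equation}
where $f,g$ are monomials of degrees $k,l$. Conversely, let $C$ be a superalgebra with a Jordan bracket that contains $G_n$, with the same unit and with its Poisson bracket. Then $C=G_n\otimes A$ with the bracket (\ref{tensorbr}), where $A=\bigcap_i\ker H_{e_i}$.
\end{prop}

\begin{proof}
Formula (\ref{tensorbr}) says that the derivation $'$ and the biderivation $\la\,,\ra$ are extended from $A$ by the rules
\begin{equation}\label{rules}
e_i'=0,\qquad\la e_i,e_j\ra=-\delta_{ij},\qquad\la e_i,a\ra=-e_ia'\quad(a\in A).
\end{equation}
Identity (\ref{B1}) is clear on generators. Identity (\ref{B2}) holds on generators by (\ref{Jac1}) and (\ref{Jac2}), since $H_{e_i}A=0$. Every odd element is a sum of an element of $A_1$ and of elements $x=e_iu$ with $u$ even and $H_{e_i}u=0$. For such $x$ we have $\la x,x\ra=-u^2$ and
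\[
\la x,\la x,x\ra\ra=2u^2e_iu'=-2x'\la x,x\ra .
\]
This proves (\ref{B3}).

Now consider $C$. By (\ref{Jac1}) the odd derivations $H_{e_i}$ anticommute, and $H_{e_i}e_j=-\delta_{ij}$. So the operators $e_i$ and $-H_{e_i}$ satisfy the relations of $e_i$ and $\partial/\partial e_i$, which define the full matrix algebra $\End G_n$. Therefore multiplication gives an isomorphism $G_n\otimes A\to C$. The subalgebra $A$ is closed under $'$, and it is closed under $\la\,,\ra$ by (\ref{Jac2}). The rules (\ref{rules}) hold by the definition of $A$.
\end{proof}

Theorem \ref{coord} and Proposition \ref{tensor} give the coordinatization theorem for $\Kan(n)$.

\begin{thm}\label{Kann}
For $n\ge2$, the Jordan superalgebras containing $\Kan(n)$ with the same unit are exactly the doubles $\Kan(G_n\otimes A)$, where $A\neq0$ is a superalgebra with a Jordan bracket. The superalgebra $A$ is determined by the embedding of $\Kan(n)$.
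\end{thm}

Applied to split null extensions, Proposition \ref{tensor} shows that $Y\mapsto G_n\otimes Y$ is an equivalence between bracket modules over $A$ and bracket modules over $G_n\otimes A$.

For $A=F$, a bracket module is just a superspace $Y$ with an even operator $ty=-y'$, that is, an $F[t]$-supermodule. Let $V(Y)=\Kan(G_n\otimes Y)$ be the corresponding bimodule over $\Kan(n)$. Explicitly,
\[
f(g\otimes y)=fg\otimes y,\qquad\{f,g\otimes y\}=\{f,g\}\otimes y+(\deg f-1)fg\otimes ty .
\]

\begin{Cor}\label{Kannmod}
For $n\ge2$, the functor $Y\mapsto V(Y)$ is an equivalence between $F[t]$-supermodules and unital bimodules over $\Kan(n)$. The universal unital multiplicative enveloping superalgebra of $\Kan(n)$ is $M_{2^n|2^n}(F[t])$. Up to parity, the irreducible bimodules are the $V(F[t]/(q))$, where $q$ is a monic irreducible polynomial, and they have dimension $2^{n+1}\deg q$.
\end{Cor}

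\begin{proof}
The first and last claims follow from Theorem \ref{modules} and Corollary \ref{nospecial}.

Every unital bimodule is a quotient of a direct sum of copies of $V(F[t])$ and its opposite. So the enveloping superalgebra embeds into $\End_{F[t]}V(F[t])=M_{2^n|2^n}(F[t])$. The image contains $t=-M^2$. It also contains the matrix units of the decomposition $C\oplus MC$, since they are expressed through $M$ and $\Delta$. On $C=G_n\otimes F[t]$, the operators $L_{e_i}$ and $M_{e_i}M$ act as $e_i$ and $-\partial/\partial e_i$, and these generate $\End G_n$. Hence the embedding is onto.
\end{proof}

The square of the right multiplication by $\bar1$ acts on $V(Y)$ as $t$. So for $q=t-\alpha$ we recover, up to parity, the bimodule $V(\alpha)$ of \cite{FS}.

\smallskip
Now let $m\ge1$, and let $Q=F[z_1,\dots,z_{2m}]$ carry the Poisson bracket given by an invertible skew-symmetric matrix $(\{z_i,z_j\})$ over $F$. Let $\mathcal W$ be the Weyl algebra generated by the $z_i$ and $\partial_i=\partial/\partial z_i$. In characteristic $p>2$ we also consider the {\em truncated case}, in which both $Q$ and $\mathcal W$ are factored by the ideal generated by the central elements $z_i^p$.

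\begin{Cor}
For all $n\ge0$, the category of unital bimodules over $\Kan(G_n\otimes Q)$ is equivalent to that of supermodules over $\mathcal W\otimes F[t]$. In the truncated case it is equivalent to the category of supermodules over a polynomial algebra in $2m+1$ variables. If, in addition, $F$ is algebraically closed, then the irreducible bimodules are parametrized up to parity by $F^{2m+1}$, and all of them have dimension $2^{n+1}p^{2m}$.
\end{Cor}

\begin{proof}
The rank of $G_n\otimes Q$ is $n+2m\ge2$, so it suffices to describe the bracket modules $Y$ over $Q$. Such a module is determined by its $Q$-module structure and the operators $ty=-y'$ and $H_i=H_{z_i}$, because
\[
\la a,y\ra=\sum_i\frac{\partial a}{\partial z_i}\,(H_iy-z_iy').
\]
The derivation conditions of Lemma \ref{bracket} say that $[t,z_j]=0$ and $[H_i,z_j]=\{z_i,z_j\}$. On generators, (\ref{B1}) says that $[t,H_i]=0$, and (\ref{B2}) says that $[H_i,H_j]=0$, by (\ref{Jac1}). Identity (\ref{B3}) is automatic, since all odd elements lie in $Y$. After a linear change of the $H_i$, these are the defining relations of $\mathcal W\otimes F[t]$.

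In the truncated case,
\[
\mathcal W\cong M_{p^{2m}}\bigl(F[\partial_1^p,\dots,\partial_{2m}^p]\bigr).
\]
It suffices to check this for one variable. There $\mathcal W$ is free of rank $p^2$ over $F[\partial^p]$, and it acts on the free module $\mathcal W/\mathcal Wz$ with basis $1,\partial,\dots,\partial^{p-1}$. The operator $z\partial$ has distinct eigenvalues on this basis, and $z$ and $\partial$ join neighbouring basis vectors with invertible coefficients. So the action yields all $p\times p$ matrices, and comparing ranks shows that it is faithful. The last claim follows from the Nullstellensatz.
\end{proof}

\section{The Rank Condition is Necessary}

We now construct a special representation of $\Kan(B)$. It is modelled on the known embeddings of doubles of brackets into associative superalgebras; see \cite{Mc,Sh,MSZ}.

Let $\mathcal E$ be the supercommutative $B$-algebra generated by symbols $\dot a$, $a\in B$, of parity $|a|+1$. They are linear in $a$ and subject to $(ab)\dot{\ }=\dot ab+(-1)^{|a|}a\dot b$. The rules $\nabla(a)=\dot a$ and $\nabla(\dot a)=a'$ respect these relations and define an odd derivation $\nabla$ of $\mathcal E$. Put
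\[
r(a,b)=(-1)^{|a|}\dot a\dot b-\la a,b\ra .
\]
The operator $\nabla^2$ is a derivation, and $\nabla^2r(a,b)=r(a',b)+r(a,b')$ by (\ref{B1}). Hence the ideal generated by all $r(a,b)$ and $\nabla r(a,b)$ is $\nabla$-stable. Let $S$ be the quotient of $\mathcal E$ by this ideal. We identify elements of $S$ with the corresponding multiplication operators.

\begin{lem}\label{S}
The formulas $\psi(a)=a$ and $\psi(\bar a)=2a\nabla+(-1)^{|a|}\dot a$ define a unital homomorphism $\psi:\Kan(B)\to(\End S)^+$. If the rank of $B$ at $\m$ is at most $1$, then $B\to B/\m$ extends to a homomorphism of $S$ into a field. In particular, $S\ne0$ in this case.
\end{lem}

\begin{proof}
With the sign convention, $\psi(a)\circ\psi(\bar b)=2ab\nabla+a\dot b+b\dot a=\psi(\overline{ab})$, and
\[
\psi(\bar a)\psi(\bar b)=4ab\nabla^2+2(a\dot b+b\dot a)\nabla+2ab'+\dot a\dot b .
\]
Hence $\psi(\bar a)\circ\psi(\bar b)=ab'-a'b+\la a,b\ra=\{a,b\}$. This proves the first claim.

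Let the rank at $\m$ be at most $1$. We compute in an algebraic closure $k$ of $B/\m$, keeping track of parities. The form $\la\,,\ra$ vanishes there on $B_0$. If the rank is $0$, put $\theta=0$. Otherwise choose an odd $e$ with $\la e,e\ra\ne0$ in $k$, and put
\[
\theta(a)=\lambda\la a,e\ra\in k,\qquad\text{where }\lambda^2=-\la e,e\ra^{-1}.
\]
In both cases $\theta(B_0)=0$ and $\theta(a)\theta(b)=-\la a,b\ra$ in $k$. The assignment $\dot a\mapsto\theta(a)$ extends $B\to k$ to a homomorphism $\chi:\mathcal E\to k$ which kills all odd elements and all $r(a,b)$.

It remains to show that $\chi$ kills $\nabla r(a,b)$. By parity and the skew-symmetry of $r$, we may assume that $a$ is even and $b$ is odd. Then
\[
u(b):=\chi(\nabla r(a,b))=a'\theta(b)-\theta(\la a,b\ra).
\]
If $\theta=0$, there is nothing to prove. Otherwise, for odd $b,c$, identity (\ref{B2}) gives in $k$
\[
\la b,\la a,c\ra\ra+\la c,\la a,b\ra\ra=2a'\la b,c\ra,
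\]
that is, $\theta(b)u(c)+\theta(c)u(b)=0$. Taking $b=c=e$ gives $u(e)=0$. Then taking $c=e$ gives $u(b)=0$ for all odd $b$.
\end{proof}

\begin{lem}\label{bad}
Suppose that the rank of $B$ at some maximal ideal is at most $1$. Then there is a unital bimodule $V$ such that $\Kan(B)\oplus V$ is not isomorphic, identically on $\Kan(B)$, to any double $\Kan(C)$ with $B\subseteq C$. If $B$ is a Poisson superalgebra, then $V$ may be chosen irreducible.
\end{lem}

\begin{proof}
On any double $\Kan(C)$ with $B\subseteq C$ we have, for $a,b\in B$,
\begin{equation}\label{test}
[M,L_a][M,L_b]=0,\qquad\ker M\subseteq\operatorname{im}M,\qquad L_{ab}=L_aL_b .
\end{equation}
We consider three cases, and in each of them we violate one of these properties.

\smallskip
{\em Case 1: $\la B,B\ra$ generates the unit ideal.} By Lemma \ref{S}, $S\ne0$. Let $\psi^-$ be the composite of $\psi$ with the automorphism $a+\bar b\mapsto a-\bar b$ of $\Kan(B)$. An off-diagonal block for the representation $\psi\oplus\psi^-$ on $S\oplus S$ makes $\End S$ a unital bimodule with the action
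\[
y\cdot X=\tfrac12\bigl(\psi(y)X+(-1)^{|y||X|}X\psi^-(y)\bigr).
\]
The subspace $S\subseteq\End S$ is a subbimodule, with $a\cdot x=ax$ and $\bar a\cdot x=a\nabla(x)$. On it $[M,L_a]$ is multiplication by $\dot a$, and so $[M,L_a][M,L_b]=\pm L_{\la a,b\ra}$. This bimodule is generated by $1$, so it has an irreducible quotient $V$. Since $V$ is a nonzero unital $B$-module, some $L_{\la a,b\ra}$ is nonzero on it. The first property in (\ref{test}) fails.

\smallskip
In the remaining cases, fix a maximal ideal $\m$ containing $\la B,B\ra$.

\smallskip
{\em Case 2: $a'\in\m$ for all $a$.} Then $\m\oplus\overline B$ is an ideal of $\Kan(B)$. The quotient $V=B/\m$ is an irreducible unital bimodule with $MV=0$. In $\Kan(B)\oplus V$ the image of $M$ lies in $\Kan(B)$, so the second property fails.

\smallskip
{\em Case 3: $a'\notin\m$ for some even $a$.} Let $V=(\End S)^+$, with the action given by $\psi$. On $V$ we have $L_{a^2}-L_a^2=\frac14(\ad a)^2$. Since $\nabla^2$ is a derivation of $S$ extending $'$, this operator sends $\nabla^4$ to $\frac12(a')^2$. The latter element is nonzero by Lemma \ref{S}, so the third property fails.

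\smallskip
Case 3 does not occur for a Poisson superalgebra, which proves the last claim.
\end{proof}

We can now state the main theorem.

\begin{thm}\label{main}
Let $B$ be a unital superalgebra with a Jordan bracket over a field of characteristic $\ne2$. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] $B$ has rank at least $2$ at every maximal ideal.
\item[(ii)] Every unital bimodule over $\Kan(B)$ is the Kantor double of a bracket module.
\item[(iii)] Every Jordan superalgebra containing $\Kan(B)$ with the same unit is isomorphic, identically on $\Kan(B)$, to $\Kan(C)$, where $C\supseteq B$ has a Jordan bracket extending that of $B$.
\item[(iv)] Every irreducible bimodule over $\Kan(B)$ is the Kantor double of an irreducible bracket module.
\item[(v)] $\Kan(B)$ has no nonzero special homomorphic image.
\end{enumerate}
If $B$ is a Poisson superalgebra, then (iv) may be restricted to unital irreducible bimodules. If $\Kan(B)$ is simple, then the conditions hold exactly when it is exceptional.
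\end{thm}

\begin{proof}
Assume (i). Then (ii) is Theorem \ref{modules}, (iii) follows from Theorem \ref{coord}, and (v) follows from Corollary \ref{nospecial}. By the same corollary every irreducible bimodule is unital, so (iv) follows from Theorem \ref{modules}.

Assume that (i) fails. By Lemma \ref{bad}, conditions (ii) and (iii) fail, and in the Poisson case so does the unital form of (iv). By Lemma \ref{S}, $\psi$ is a nonzero special representation, so (v) fails. Moreover, $S$ is a nonzero one-sided bimodule, and a nonzero cyclic subbimodule of it has an irreducible quotient. This quotient is not unital, hence is not a Kantor double, and (iv) fails.

The last claim is condition (v) for a simple superalgebra.
\end{proof}

Since $G_n$ has rank $n$, the bound $n\ge2$ in Theorem \ref{Kann} and Corollary \ref{Kannmod} cannot be lowered.

\end{document}
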